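\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\partial}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ini}{in}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}

\title{Flows in opposite orders: a short proof of the criteria for splayed divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two hypersurface germs in a complex manifold are splayed if they have equations in
disjoint sets of coordinates. E.~Faber characterized this by a Leibniz rule for the
Jacobian ideal of their union, by a decomposition of its singular scheme, and by
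logarithmic derivations. We prove all three criteria with one explicit construction:
the flows of a frame of logarithmic vector fields are composed in two opposite orders,
and each of the two resulting charts supplies one set of coordinates. No triviality
lemma, reduction of the number of variables or division theorem is needed. The
applications to normal crossings and to Hilbert--Samuel polynomials also receive short
proofs, the first one without its freeness hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that two smooth hypersurfaces $D_1$, $D_2$ of a complex manifold $S$ pass
through a point $p$ and satisfy
\[
T_pD_1+T_pD_2=T_pS.
\]
Then their equations are part of a coordinate system at $p$, by the inverse function
theorem. For singular hypersurfaces $D_1=\{g=0\}$ and $D_2=\{h=0\}$ one can still ask
for coordinates in which $g$ and $h$, up to units, have no variable in common. If these
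exist, the divisor $D=D_1\cup D_2$ is called \emph{splayed}. The name is due to
E.~Faber \cite{Fab13}; such germs are the product unions of J.~Damon \cite{Dam96}.

The main result of \cite{Fab13} detects splayedness without knowledge of the
coordinates. Write $J_f$ for the ideal of partial derivatives of $f$, and put
$J'_f=(f)+J_f$. First, $D$ is splayed exactly when suitable equations $g,h$ have the
\emph{Leibniz property}
\begin{equation}\label{Equ:L}
J_{gh}=gJ_h+hJ_g .
\end{equation}
A second equivalent condition describes the singular scheme of $D$:
\begin{equation}\label{Equ:G}
J'_{gh}=(g,h)\cap J'_g\cap J'_h .
\end{equation}
A third replaces the tangent spaces above by K.~Saito's modules of logarithmic
derivations \cite{Sai80}:
\begin{equation}\label{Equ:T}
\Der_{S,p}(\log D_1)+\Der_{S,p}(\log D_2)=\Der_{S,p}.
\end{equation}
The first part of this note proves these three criteria (Propositions \ref{Prop:L},
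\ref{Prop:G} and \ref{Prop:T}).

The difficulty is to find the coordinates. Faber treats the two equations one after the
other. She applies the triviality lemma repeatedly until one equation involves as few
variables as possible. Minimality forces certain coefficients into the maximal ideal,
and Nakayama's lemma then gives an inclusion between ideals of derivatives of the other
equation. A last application of the triviality lemma, with parameters, straightens the
second equation while fixing the variables of the first. This scheme is used for
\eqref{Equ:L} and \eqref{Equ:G} and again for \eqref{Equ:T}, and the necessity of
\eqref{Equ:G} is obtained from Grauert's division theorem. The only other derivation we
know is that of P.~Aluffi and Faber \cite[Section 2]{AF13}, who deduce criterion
\eqref{Equ:L} from criterion \eqref{Equ:T} but quote the latter from \cite{Fab13}.

Here the two equations are treated independently, as in the smooth case. We write down
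one chart adapted to $g$ and another adapted to $h$. They are built from the same flows,
taken in opposite orders, so they agree to first order and their coordinates can be mixed
(Lemma \ref{Lem:charts}). Since neither chart has to respect the other equation, all the
steps just listed disappear. Composing flows of tangent vector fields is the classical
way to exhibit \emph{one} analytic space as a product, and is the idea behind Rossi's
theorem \cite{Ros63} and the triviality lemma \cite{Sai80}. What we add is the reversal
of the order and the mixing of the charts. Neither of those two results is invoked. From
analysis we use only the existence of holomorphic flows and the inverse function theorem,
and from algebra only unique factorization and Krull's intersection theorem.

The second part, which the first does not depend on, revisits the applications in
\cite{Fab13}. A union of smooth hypersurfaces with radical Jacobian ideal is shown to
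have normal crossings, with no assumption of freeness (Corollary \ref{Cor:nc}). Then the
additivity of Hilbert--Samuel polynomials is proved directly (Proposition \ref{Prop:HS}).

\section{Setting and two-chart lemma}

Let $S$ be a complex manifold of dimension $n$, let $p\in S$, and let
$\calo=\calo_{S,p}$, with maximal ideal $\mm$. Throughout, $g,h\in\mm$ are nonzero,
reduced and coprime, but possibly reducible. They define the germs $D_1$ and $D_2$, and
$D=D_1\cup D_2$. The $\calo$-module of germs of holomorphic vector fields at $p$ is
$\Der_{S,p}$, and
\[
\Der_{S,p}(\log D_1)=\{\delta\in\Der_{S,p}:\delta g\in(g)\}
\]
consists of the fields \emph{logarithmic along} $D_1$; likewise for other divisors. Since
$J_f=\{\delta f:\delta\in\Der_{S,p}\}$, the Jacobian ideal does not depend on
coordinates. By the product rule, $J'_f=(f)+J_f$ is moreover unchanged when $f$ is
multiplied by a unit.

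\begin{defin}
The divisor $D=D_1\cup D_2$, with this given decomposition, is \emph{splayed} at $p$ if
there are coordinates $(x_1,\ldots,x_k,y_{k+1},\ldots,y_n)$ centred at $p$, with
$1\le k\le n-1$, such that after multiplication by units
\[
g\in\C\{x_1,\ldots,x_k\},\qquad h\in\C\{y_{k+1},\ldots,y_n\}.
\]
Equations of this form are called \emph{separated}.
\end{defin}

Every $\xi\in\Der_{S,p}$ has a flow: a holomorphic map $(s,q)\mapsto\varphi^s(q)$,
defined near $(0,p)\in\C\times S$, with $\varphi^0(q)=q$ and
$\D_s\varphi^s(q)=\xi(\varphi^s(q))$. If $\xi f=af$ with $a,f\in\calo$, then
$w(s)=f(\varphi^s(q))$ satisfies $w'(s)=a(\varphi^s(q))\,w(s)$. Therefore
\begin{equation}\label{Equ:flow}
f(\varphi^s(q))=f(q)\cdot\exp\int_0^s a(\varphi^\sigma(q))\,d\sigma ,
\end{equation}
and the last factor is a holomorphic unit in $(s,q)$.

\begin{lem}[Two-chart lemma]\label{Lem:charts}
If \eqref{Equ:T} holds, then $D$ is splayed at $p$.
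\end{lem}

\begin{proof}
By \eqref{Equ:T}, the values at $p$ of the fields logarithmic along $D_1$ or along $D_2$
span $T_pS$. Select from them a basis $\xi_1(p),\ldots,\xi_n(p)$, numbered so that
\[
\xi_1,\ldots,\xi_k\in\Der_{S,p}(\log D_2),\qquad
\xi_{k+1},\ldots,\xi_n\in\Der_{S,p}(\log D_1).
\]
Let $\varphi_i$ be the flow of $\xi_i$, and define $\Phi,\Psi:(\C^n,0)\to(S,p)$ by
\[
\Phi(t)=\varphi_n^{t_n}\circ\cdots\circ\varphi_1^{t_1}(p),\qquad
\Psi(t)=\varphi_1^{t_1}\circ\cdots\circ\varphi_n^{t_n}(p).
\]
On the $i$-th coordinate axis both maps equal $\varphi_i^{t_i}(p)$, so
$\D_{t_i}\Phi(0)=\xi_i(p)=\D_{t_i}\Psi(0)$. By the inverse function theorem,
$(x_1,\ldots,x_n)=\Phi^{-1}$ and $(y_1,\ldots,y_n)=\Psi^{-1}$ are coordinate systems
centred at $p$, with $d_px_i=d_py_i$ for all $i$. Hence
\[
(x_1,\ldots,x_k,y_{k+1},\ldots,y_n)
\]
is a coordinate system too.

The leftmost $n-k$ flows in $\Phi$ come from fields logarithmic along $D_1$, and the
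leftmost $k$ flows in $\Psi$ from fields logarithmic along $D_2$. Removing them one at a
time by \eqref{Equ:flow} gives
\begin{align*}
g(\Phi(t))&=u(t)\,g(\Phi(t_1,\ldots,t_k,0,\ldots,0)),\\
h(\Psi(t))&=v(t)\,h(\Psi(0,\ldots,0,t_{k+1},\ldots,t_n)),
\end{align*}
with units $u,v\in\C\{t\}$. Compose the first line with $\Phi^{-1}$ and the second with
$\Psi^{-1}$. Up to units, $g$ is then a function of $x_1,\ldots,x_k$ and $h$ is a
function of $y_{k+1},\ldots,y_n$. Neither function is constant, as $g$ and $h$ are
nonzero nonunits, so $1\le k\le n-1$.
\end{proof}

\begin{exa}
A single chart need not suffice. On $(\C^4,0)$ take $g=z_1z_2$, $h=z_3z_4$ and
\[
\xi_1=\D_{z_1},\quad \xi_2=\D_{z_2}+z_4\D_{z_1},\quad
\xi_3=\D_{z_3}+z_1\D_{z_4},\quad \xi_4=\D_{z_4}.
\]
Then $\Phi(t)=(t_1,t_2,t_3,t_4+t_1t_3)$ and $\Psi(t)=(t_1+t_2t_4,t_2,t_3,t_4)$, so
\[
g=x_1x_2=(y_1+y_2y_4)y_2,\qquad h=x_3(x_4+x_1x_3)=y_3y_4 .
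\]
The equations are separated in $(x_1,x_2,y_3,y_4)$, but in neither of the two charts.
\end{exa}

\section{The three criteria}

The rest is algebra. Each of \eqref{Equ:L} and \eqref{Equ:G} visibly implies the
inclusion $gJ_h\subseteq J'_{gh}$, and one division turns this inclusion into
\eqref{Equ:T}.

\subsection{The Leibniz property -- algebra}

The next lemma is the substantial half of \cite[Lemma 3.2]{Fab13}. Passing through
\eqref{Equ:T} is the idea of \cite[Theorem 2.2]{AF13}, which we carry out on elements.

\begin{lem}\label{Lem:incl}
If $gJ_h\subseteq J'_{gh}$, then \eqref{Equ:T} holds, and so $D$ is splayed at $p$.
\end{lem}

\begin{proof}
Let $\xi\in\Der_{S,p}$. By hypothesis $g\,\xi h=\delta(gh)+agh$ for some
$\delta\in\Der_{S,p}$ and $a\in\calo$. Equivalently,
\[
g\cdot\bigl((\xi-\delta)h-ah\bigr)=h\cdot\delta g .
\]
As $g$ and $h$ are coprime, $\delta g\in(g)$ and $(\xi-\delta)h\in(h)$. Thus
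$\xi=\delta+(\xi-\delta)$ lies in the left side of \eqref{Equ:T}. Now apply Lemma
\ref{Lem:charts}.
\end{proof}

\begin{proposition}\label{Prop:L}
The following are equivalent:
\begin{enumerate}
\item[(a)] $D$ is splayed at $p$;
\item[(b)] $J_{gh}=gJ_h+hJ_g$ after multiplication of $g$ and $h$ by suitable units;
\item[(c)] $J'_{gh}=gJ'_h+hJ'_g$.
\end{enumerate}
Moreover, the equality in \textup{(b)} holds for any separated equations $g,h$.
\end{proposition}

This is \cite[Proposition 3.3]{Fab13}, together with Aluffi's variant (c) recorded
there.

\begin{proof}
For separated equations, the elements $\D_{x_i}(gh)=h\,\D_{x_i}g$ and
$\D_{y_j}(gh)=g\,\D_{y_j}h$ generate both $J_{gh}$ and $gJ_h+hJ_g$. So (a) implies (b).
Adding $(gh)$ to both sides of (b) gives (c), which is unaffected by units. Finally (c)
gives $gJ_h\subseteq J'_{gh}$, hence (a) by Lemma \ref{Lem:incl}.
\end{proof}

\subsection{The singular scheme -- geometry}

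We use Krull's intersection theorem in the form $\bigcap_N(K+\mm^N)=K$ for every ideal
$K\subseteq\calo$, see \cite[Theorem 8.10]{Mat86}. The reduction to a cancellation of $h$
below follows \cite[Proposition 3.5]{Fab13}; Krull's theorem takes the place of Grauert
division.

\begin{proposition}\label{Prop:G}
The divisor $D$ is splayed at $p$ if and only if $J'_{gh}=(g,h)\cap J'_g\cap J'_h$.
\end{proposition}

\begin{proof}
Each of the ideals $(g,h)$, $J'_g$, $J'_h$ contains $gJ'_h+hJ'_g$. So the equality
implies $gJ_h\subseteq J'_{gh}$, and $D$ is splayed by Lemma \ref{Lem:incl}.

Conversely, let $D$ be splayed. The equality is unaffected by units, so take
$g\in\C\{x\}$ and $h\in\C\{y\}$, where $x=(x_1,\ldots,x_k)$ and
$y=(y_{k+1},\ldots,y_n)$. By Proposition \ref{Prop:L}(c) we must show that any
$ag+bh\in J'_g\cap J'_h$ lies in $gJ'_h+hJ'_g$. Here $bh\in J'_g$ and $ag\in J'_h$. By
symmetry it is enough to prove
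\[
bh\in J'_g\ \Longrightarrow\ b\in J'_g .
\]
Put $R=\C\{x\}/(g,\D_{x_1}g,\ldots,\D_{x_k}g)$. Expanding in powers of $y$ and reducing
the coefficients defines a ring homomorphism $\calo\to R[[y]]$, $b\mapsto\bar b$, which
kills $J'_g$. Thus $\bar b\,\bar h=0$. Order the monomials in $y$ by degree and then
lexicographically. The lowest coefficient of $h$ is a nonzero complex number, so if
$\bar b\ne0$, the product of the two lowest terms would be a nonzero term of
$\bar b\,\bar h$. Hence $\bar b=0$: all coefficients of $b$ lie in $J'_g$. Truncating the
expansion shows that $b\in J'_g+\mm^N$ for every $N$, and so $b\in J'_g$.
\end{proof}

\subsection{Logarithmic derivations -- tangency}

The last criterion is \cite[Proposition 3.10]{Fab13}.

\begin{proposition}\label{Prop:T}
The divisor $D$ is splayed at $p$ if and only if
\[
\Der_{S,p}(\log D_1)+\Der_{S,p}(\log D_2)=\Der_{S,p}.
\]
\end{proposition}

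\begin{proof}
For separated equations the $\D_{y_j}$ annihilate $g$, the $\D_{x_i}$ annihilate $h$, and
together they generate $\Der_{S,p}$. The converse is Lemma \ref{Lem:charts}.
\end{proof}

\section{Applications}

\subsection{Radical Jacobian ideals and normal crossings}

A divisor is \emph{free} at $p$ if its logarithmic vector fields form a free
$\calo$-module. It has \emph{normal crossings} at $p$ if it is defined by a product of
distinct coordinates. In the next statement, (b)$\Rightarrow$(a) is
\cite[Corollary 4.7]{Fab13}. The proof begins with Faber's observation
\cite[Lemma 4.4]{Fab13} that a radical Jacobian ideal forces splayedness.

\begin{cor}\label{Cor:nc}
Let $f=f_1\cdots f_m$ be reduced, with $f_i\in\mm$ and $d_pf_i\neq0$ for all $i$. The
following are equivalent:
\begin{enumerate}
\item[(a)] $\{f=0\}$ has normal crossings at $p$;
\item[(b)] $\{f=0\}$ is free at $p$ and $J_f$ is radical;
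\item[(c)] $J_f$ is radical.
\end{enumerate}
\end{cor}

\begin{proof}
All three hold for $m=1$, so let $m\ge2$. Assume (a). Absorbing a unit into a coordinate,
we have $f=z_1\cdots z_m$. Then
$z_1\D_{z_1},\ldots,z_m\D_{z_m},\D_{z_{m+1}},\ldots,\D_{z_n}$ is a basis of the
logarithmic fields, and $J_f=\bigcap_{i<j\le m}(z_i,z_j)$ is radical. This gives (b),
which contains (c).

Assume (c). On each irreducible component of the germ $\{df=0\}$ the function $f$ is
constant, since the regular part is connected and dense, and its value is $f(p)=0$. The
Nullstellensatz gives $f\in\sqrt{J_f}=J_f$. Fix $i$ and put $h=f_i$, $g=f/f_i$. For every
vector field $\xi$,
\[
(g\,\xi h)^2=g\,(\xi h)(\xi f)-f\,(\xi g)(\xi h)\in J_f .
\]
So $gJ_h\subseteq J_f$, and \eqref{Equ:T} holds by Lemma \ref{Lem:incl}. Choose $\xi$
with $(\xi f_i)(p)=1$ and write $\xi=\delta_i+\varepsilon_i$, where $\delta_ig\in(g)$ and
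$\varepsilon_if_i\in(f_i)$. Then $(\delta_if_i)(p)=1$. For $j\ne i$ the product rule shows
that $f_j$ divides $(g/f_j)\,\delta_if_j$, hence divides $\delta_if_j$. Thus
$\bigl((\delta_if_j)(p)\bigr)_{i,j}$ is the identity matrix. The $d_pf_j$ are therefore
linearly independent, which is (a).
\end{proof}

\subsection{Hilbert--Samuel polynomials}

For a germ $X$ defined by an ideal $K\subseteq\calo$, let
$H_X(d)=\dim_\C\calo/(K+\mm^d)$. For large $d$ this function agrees with the
Hilbert--Samuel polynomial $\chi_{X,p}$. We give $D_1\cap D_2$ the ideal $(g,h)$. The
identity for polynomials below is \cite[Proposition 4.11]{Fab13}. There too it rests on
the coprimality of leading terms, but is deduced from a theorem of Flenner and Vogel. A
standard argument with initial forms is enough.

\begin{proposition}\label{Prop:HS}
If $D$ is splayed at $p$, then $H_D+H_{D_1\cap D_2}=H_{D_1}+H_{D_2}$. In particular
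$\chi_{D,p}+\chi_{D_1\cap D_2,p}=\chi_{D_1,p}+\chi_{D_2,p}$.
\end{proposition}

\begin{proof}
Take separated equations, and put $A=(g)+\mm^d$ and $B=(h)+\mm^d$. In view of the exact
sequence
\[
0\to\calo/(A\cap B)\to\calo/A\oplus\calo/B\to\calo/(A+B)\to0,
\]
it suffices to show that $A\cap B=(gh)+\mm^d$. The inclusion $\supseteq$ is clear. Modulo
$\mm^d$, an element of $A\cap B$ has the form $ag\equiv bh$. If $ag\notin\mm^d$, the
homogeneous parts of lowest degree satisfy $\ini(a)\ini(g)=\ini(b)\ini(h)$. The
polynomials $\ini(g)$ and $\ini(h)$ share no variable, so they are coprime, and
$\ini(a)=c\,\ini(h)$ for a homogeneous polynomial $c$. Subtracting $cgh$ gives
$(a-ch)g\equiv(b-cg)h$, whose left side has higher order than $ag$. After finitely many
such steps we reach $\mm^d$. Hence $ag\in(gh)+\mm^d$.
\end{proof}

\end{document}
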